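# Barrier-top resonances: multiplicities and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=-h^2\Delta+V$ on $\mathbb R^n$, where $V$ is of class $C^r$ and analytic at infinity. Suppose that the only trapped trajectory at energy $E_0$ is a non-degenerate maximum of $V$, with Lyapunov exponents $\lambda_1\le\dots\le\lambda_n$. We prove that the resonances near $E_0$ are in bijection, with multiplicities, with those of the inverted harmonic oscillator in every strip $\operatorname{Im}z\ge-\gamma h$ with
$$\gamma<\tfrac12\textstyle\sum_j\lambda_j+\lambda_1\left(r-1-\frac n2\right),$$
and that this depth is optimal. We also find the optimal power of $h$ in the resolvent bound. For $C^\infty$ potentials, every resonance at depth $O(h)$ has a complete asymptotic expansion, and the harmonic approximation can fail at any larger depth.

## 1. Results

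Let $P=-h^2\Delta+V(x)$ on $L^2(\mathbb R^n)$, $n\ge1$, and let $p=|\xi|^2+V(x)$. Let $2<r\le\infty$. For non-integer $r$, $C^r$ denotes the Hölder class. We assume:

* **(H1)** $V\in C^r(\mathbb R^n;\mathbb R)$ extends holomorphically to a sector $\{|\operatorname{Re}x|>C,\ |\operatorname{Im}x|\le c|x|\}$ and tends to $0$ at infinity there.
* **(H2)** $V=V_q+o(|x|^2)$ at $0$, where $V_q(x)=E_0-\frac14\sum_j\lambda_j^2x_j^2$, $E_0>0$ and $0<\lambda_1\le\dots\le\lambda_n$.
* **(H3)** The only bounded trajectory of $H_p$ in $p^{-1}(E_0)$ is the origin.

Fix an interval $I=[E_0-\varepsilon_0,E_0+\varepsilon_0]\subset(0,\infty)$ such that the origin is the only bounded trajectory with energy in $I$. Any small $\varepsilon_0$ will do (see §2). For $\alpha\in\mathbb N^n$ and $\gamma\in\mathbb R$, put
$$S=\frac12\sum_j\lambda_j,\qquad \mu_\alpha=S+\alpha\cdot\lambda,\qquad \kappa(\gamma)=\frac n2+\frac{\gamma-S}{\lambda_1},\qquad \gamma_r=S+\lambda_1\Big(r-1-\frac n2\Big).$$

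### Previous results

For globally analytic $V$, Sjöstrand [Sj] and, under a virial condition, Briet–Combes–Duclos [BCD] proved that the resonances in $B(E_0,Ch)$ are in bijection with the points $E_0-ih\mu_\alpha$, up to $o(h)$. Larger regions were treated under further assumptions in [Ra, KK, HSV], always for analytic $V$. A resolvent bound in strips, with an unspecified power of $h$, was proved for analytic $V$ in [BFRZ2].

The best result we know without global analyticity is due to Bony, Fujiié, Ramond and Zerzeri [BFRZ1]. For $r=\infty$, they prove that in $B(E_0,Ch)$ the *set* of resonances is within $o(h)$ of the *set* $\{E_0-ih\mu_\alpha\}$, and conversely. They bound the cut-off resolvent by an unspecified power $h^{-M}$, and they obtain complete expansions near simple values $\mu_\alpha$. They state explicitly that their method does not control multiplicities.

### New results

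**Theorem 1.** *Assume (H1)–(H3). Let $S<\gamma<\gamma_r$, with $\gamma$ different from all $\mu_\alpha$. For small $h$, the resonances of $P$ in $I+i[-\gamma h,0]$, repeated according to multiplicity, can be labelled $z_\alpha(h)$ by the $\alpha\in\mathbb N^n$ with $\mu_\alpha<\gamma$, in such a way that*
$$z_\alpha(h)=E_0-ih\mu_\alpha+o(h).$$
*Moreover, for all $\varepsilon>0$ and $\chi\in C_c^\infty(\mathbb R^n)$,*
$$\|\chi(P-z)^{-1}\chi\|\le Ch^{-1-\kappa(\gamma)-\varepsilon}\tag{1.1}$$
*for small $h$ and all $z$ in this strip at distance at least $\varepsilon h$ from the points $E_0-ih\mu_\alpha$. The same bound holds for the resolvent of the distorted operator $P_\theta$ of §2.*

Thus the resonance $z_\alpha$ is present, with the right multiplicity, as soon as $r>2$ and $r>1+\frac n2+\alpha\cdot\lambda/\lambda_1$.

**Theorem 2.** *Assume (H1)–(H3) with $r=\infty$. Let $\mu$ be one of the $\mu_\alpha$, and let $d=\#\{\alpha:\mu_\alpha=\mu\}$. There are $d\times d$ matrices $M_k$, determined by the Taylor series of $V$ at $0$, with $M_0-\mu$ nilpotent, such that the following holds. If $M(h)\sim\sum_kM_kh^k$, the $d$ resonances $z_\alpha$ with $\mu_\alpha=\mu$ coincide modulo $O(h^\infty)$ with the $d$ eigenvalues of $E_0-ihM(h)$. In particular, they can be labelled so that each has a complete expansion in powers of $h^{1/d!}$.*

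**Theorem 3 (optimality).** *Let $n$, $E_0$ and $\lambda_1,\dots,\lambda_n$ be arbitrary.*

*(a) Let $2<r<\infty$ and $r\ge1+n/2$. There is $V\in C^r_c$ satisfying (H1)–(H3) with this property: for every $\sigma\in\mathbb C$ with $\operatorname{Im}\sigma\le-\gamma_r$, there are $h_j\to0$ and resonances $z_j$ of $-h_j^2\Delta+V$ such that $(z_j-E_0)/h_j\to\sigma$.*

*(b) Let $N(h)\to\infty$ as $h\to0$, arbitrarily slowly. There are $V\in C_c^\infty$ satisfying (H1)–(H3), a sequence $h_j\to0$, and resonances $z_j\in B(E_0,N(h_j)h_j)$ with $\operatorname{Re}z_j\ge E_0+h_j/2$.*

*(c) There are $V\in C_c^\infty$ satisfying (H1)–(H3) and $\chi\in C_c^\infty$ such that, for every $\gamma>S$ and small $h$,*
$$\|\chi(P-z)^{-1}\chi\|\ge c_\gamma h^{-1-\kappa(\gamma)}\quad\text{at }z=E_0+h(1-i\gamma),\qquad c_\gamma>0.$$

The potentials in Theorem 3 do not depend on $h$.

Already for $r=\infty$, Theorems 1 and 2 settle the multiplicity question left open in [BFRZ1]. They also supply the input which, by [BFRZ2, Remark 2.4], extends the results of that paper to smooth potentials. To our knowledge the threshold $\gamma_r$ is new, and the exponent in (1.1) is new even for analytic $V$. For effects of low regularity or of small perturbations in other geometries, see [GW, BFRZ4].

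### Method

We work at the scale $x\sim\sqrt h$, with a norm on wave-packet transforms in which the propagator contracts by $e^{-\gamma t}$ modulo a compact term. The norm combines ideas from the theory of transfer operators: integration along stable leaves [GL], conic weights [FRS], and wave-packet transforms [FT]. The propagator is described by Gaussian wave packets [Ha] and a Volterra iteration in the spirit of [Sm]. The reduction to the trapped set by propagation of singularities follows [DV, BFRZ3].

The examples in Theorem 3 use a weak oscillating perturbation that reflects outgoing waves back to the barrier top. This imitates the homoclinic trajectories of [BFRZ3].

**Conventions.** A family $u=u_h$ is *tempered* if $\|u\|_{L^2}=O(h^{-N})$ for some $N$. Families may be defined only along a sequence $h\to0$. Uniformity of an estimate in a parameter follows by letting the parameter depend on $h$ and extracting subsequences.

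## 2. Distortion and the classical flow

Let $\varrho_1$ be smooth and nondecreasing on $[0,\infty)$, vanishing exactly on $[0,1]$ and equal to $1$ on $[2,\infty)$. Put $\varrho(t)=\varrho_1(t/R)$. Let $P_\theta$ be Hunziker's distortion of $P$ along $x\mapsto x+i\theta\varrho(|x|)x$, with $\theta>0$ small and $R$ large, both fixed. We use the following standard facts [Hu], [DZ, Ch. 4].

* $P_\theta=P$ on $\{|x|<R\}$, and $P_\theta$ is symmetric for the bilinear pairing $\int uv$.
* For $z$ near $I$, $P_\theta-z:H^2\to L^2$ is Fredholm of index $0$. The resonances there are the eigenvalues of $P_\theta$, with algebraic multiplicity.
* $\chi(P-z)^{-1}\chi=\chi(P_\theta-z)^{-1}\chi$ if $\operatorname{supp}\chi\subset\{|x|<R\}$.

The principal symbol is
$$p_\theta=\frac{\xi_{\rm rad}^2}{(1+i\theta(\varrho+|x|\varrho'))^2}+\frac{|\xi_{\rm tan}|^2}{(1+i\theta\varrho)^2}+V(x+i\theta\varrho x).$$
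Cauchy's estimates give $x\cdot\nabla V\to0$ in a smaller sector. Hence $\operatorname{Im}p_\theta\le-c\theta\varrho|\xi|^2$ when $|\xi|^2\ge\frac12\min I$. It follows that, for $E\in I$:

**(D)** The symbol $p_\theta-E$ vanishes only on $p^{-1}(E)\cap\{|x|\le R\}$. Near that set, $\operatorname{Im}p_\theta\le0$. Outside a compact set, $|p_\theta-E|\ge c\langle\xi\rangle^2$.

We use the symplectic coordinates
$$a_j=\lambda_j^{-1/2}(\xi_j+\lambda_jx_j/2),\qquad b_j=\lambda_j^{-1/2}(\xi_j-\lambda_jx_j/2),$$
and give phase space the norm $(|a|^2+|b|^2)^{1/2}$. Then $|\xi|^2+V_q=E_0+\sum\lambda_ja_jb_j$. The flow of this function is $J_t(a,b)=(e^{t\lambda}a,e^{-t\lambda}b)$, where $e^{t\lambda}=\operatorname{diag}(e^{t\lambda_j})$.

Take $\chi_0\in C_c^\infty$ equal to $1$ near $0$, and set
$$V^{\rm loc}=V_q+\chi_0(x/\ell_0)(V-V_q).$$
As $\ell_0\to0$, the Hamiltonian field of $|\xi|^2+V^{\rm loc}$ differs from the linear field by a field whose Lipschitz constant tends to $0$. So for small $\ell_0$, along any two of its trajectories,
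$$|b(t)-b'(t)|-|a(t)-a'(t)|\quad\text{is nonincreasing.}\tag{2.1}$$

Let $\Lambda_\pm=\{\rho:\exp(tH_p)\rho\to0\text{ as }t\to\mp\infty\}$. These sets are exchanged by $\xi\mapsto-\xi$, and $\Lambda_+\cap\Lambda_-=\{0\}$ by (H3). The *past* of $\rho$ is $\{\exp(-tH_p)\rho:t\ge0\}$.

For energies in a compact subset of $(0,\infty)$ and large $|x|$, we have $H_p^2|x|^2\ge c>0$. Bounded trajectories with energies tending to $E_0$ therefore stay in a fixed compact set, and by (H3) they converge to $0$. A hyperbolic fixed point has a neighbourhood containing no other complete trajectory. This proves the existence of $I$.

**Lemma 2.1.** *The set $\Lambda_+$ is closed. Trajectories in $p^{-1}(I)\setminus\Lambda_+$ tend to infinity as $t\to-\infty$, locally uniformly. For $\rho\in\Lambda_+$ close to $0$,*
$$|\exp(-tH_p)\rho|\le2e^{-\lambda_1t/2}|\rho|,\qquad t\ge0.\tag{2.2}$$

*Proof.* A bounded past in $p^{-1}(I)$ has limit set $\{0\}$. An unbounded past contains a point with $|x|$ large and $x\cdot\xi<0$. This is an open condition, and it forces escape by the convexity of $|x|^2$. The first two assertions follow.

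Fix a small ball centred at $0$ on which $V=V^{\rm loc}$. We claim that points of $\Lambda_+$ close enough to $0$ have their past in this ball. Otherwise, there are $\rho_k\to0$ in $\Lambda_+$ whose pasts leave the ball. Their first exit points accumulate at a nonzero point of $\Lambda_+$ whose future stays in the closed ball. This contradicts (H3).

Along such a past, $|b|-|a|$ is nonincreasing by (2.1), and it tends to $0$ at $-\infty$. Thus $|b|\le|a|$, so $\frac d{dt}|a|\ge\lambda_1|a|/2$. This gives (2.2). ∎

## 3. Wave packets

In §§3–6, fix $\gamma$ as in Theorem 1. After decreasing $r$, we may assume that it is finite and not an integer. Fix a non-integer $s$ and a number $\delta\in(\frac12,1)$ with
$$\gamma<S+s\lambda_1,\qquad 1+s+\frac n2<\delta r.\tag{3.1}$$
Since $\gamma<\gamma_r$, this is possible with $s+n/2$ arbitrarily close to $\kappa(\gamma)$. Put
$$\omega=h^{-(s+n/2)/2}.$$

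**Smoothing.** Fix a real $C_c^\infty$ mollifier of integral $1$ whose moments of orders $1,\dots,\lfloor r\rfloor$ vanish. For $W\in C_c^r$, let $W_{(\ell)}$ be its mollification at scale $\ell$. For $\ell/2\le\ell'\le\ell\le1$, Taylor's formula gives
$$\begin{gathered}\|\partial^\beta(W_{(\ell)}-W)\|_\infty\lesssim\ell^{r-|\beta|}\quad(|\beta|\le2),\\ \|\partial^\beta W_{(\ell)}\|_\infty\lesssim1+\ell^{r-|\beta|},\qquad\|\partial^\beta(W_{(\ell)}-W_{(\ell')})\|_\infty\lesssim\ell^{r-|\beta|}\quad(\text{all }\beta).\end{gathered}\tag{3.2}$$

Let $\mathsf V$ be either $V$ or $V^{\rm loc}$. Write $\mathsf V=\mathsf V_\infty+W$, where $W\in C_c^r$ and $\mathsf V_\infty$ is smooth with bounded derivatives of order $\ge2$. For $V$ we take $\mathsf V_\infty=0$ near $0$. For $V^{\rm loc}$ we take $\mathsf V_\infty=V_q$. Define
$$\mathsf V^\sharp=\mathsf V_\infty+W_{(h^\delta)},\qquad U(t)=\exp\big(-it(-h^2\Delta+\mathsf V^\sharp-E_0)/h\big).$$
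Mollification preserves quadratic polynomials, so $V^\sharp=(V^{\rm loc})^\sharp$ on a fixed neighbourhood of $0$.

**Rescaling.** We identify $u(x)$ with its unitary rescaling $h^{n/4}u(\sqrt hy)$. A point $\rho=(x,\xi)$ corresponds to $Y=(y,\eta)=\rho/\sqrt h$, and we also use the coordinates $(a,b)$ for $Y$.

Let $\Phi_t$ be the Hamiltonian flow of $|\eta|^2+\mathsf V_h(y)$, where $\mathsf V_h(y)=(\mathsf V(\sqrt hy)-E_0)/h$. This is the rescaled flow of the *unsmoothed* potential. It is $C^1$ and symplectic, and its differential is bounded uniformly in $h$ for bounded $t$.

Let $g_0=c\exp(-\sum\lambda_jy_j^2/4)$ be normalized in $L^2$, and let $g_Y$ be its phase-space translate by $Y$. The transform
$$\mathcal Tu(Y)=(2\pi)^{-n/2}\langle u,g_Y\rangle$$
is an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^{2n})$. For $\Omega\subset T^*\mathbb R^n$, put $\|u\|_\Omega=\|\mathcal Tu\|_{L^2(\Omega/\sqrt h)}$.

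The Wigner function of $g_0$ is $\pi^{-n}e^{-|X|^2}$. Suppose that $\psi$ has Wigner function $\pi^{-n}e^{-|J^{-1}(X-Y_0)|^2}$, with $J$ symplectic. Moyal's identity gives $(2\pi)^{-n}|\langle\psi,g_Y\rangle|=G_J(Y-Y_0)$, where
$$G_J(Z)=(2\pi)^{-n}\det\Big(\frac{1+JJ^\top}2\Big)^{-1/4}e^{-Z\cdot(1+JJ^\top)^{-1}Z/2}.$$
In particular, for $t\ge0$,
$$\int G_{J_t}=2^n\prod_j(\cosh\lambda_jt)^{1/2}\le2^ne^{St}.\tag{3.3}$$

**Lemma 3.1.** *For $t\ge0$ in a bounded interval, $\mathcal U(t)=\mathcal TU(t)\mathcal T^*$ has the expansion*
$$\mathcal U(t)=\sum_{k\ge0}(-i)^k\int_{\tau_j\ge0,\ \sum\tau_j\le t}\mathcal G\Big(t-\sum\tau_j\Big)\mathcal E(\tau_k)\cdots\mathcal E(\tau_1)\,d\tau.\tag{3.4}$$
*The kernels satisfy*
$$|\mathcal G(t;Y,Y')|=G_{d\Phi_t(Y')}(Y-\Phi_tY'),\qquad|\mathcal E(t;Y,Y')|\le e_h(Y-\Phi_tY'),$$
*where, for some $\nu>0$ and every $c>0$,*
$$\int\langle Z\rangle^{2s}e_h(Z)\,dZ=O(h^\nu),\qquad\int_{|Z|\ge c/\sqrt h}e_h(Z)\,dZ=O(h^\infty).\tag{3.5}$$
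*Moreover, if $\operatorname{dist}(X_1,\Phi_tX_2)\ge c/\sqrt h$, then*
$$\|1_{X_1}\mathcal U(t)1_{X_2}\|_{L^2\to L^2}=O(h^\infty).\tag{3.6}$$

*Proof.* Let $(y_t,\eta_t)=\Phi_tY'$, and let $Q_t$ be the second-order Taylor polynomial of $\mathsf V_h$ at $y_t$. Let $\psi_t$ solve
$$i\partial_t\psi_t=(-\Delta_y+Q_t)\psi_t,\qquad\psi_0=g_{Y'}.$$
Quadratic Hamiltonians transport Wigner functions exactly. So $\psi_t$ is a Gaussian as above, with $Y_0=\Phi_tY'$ and $J=d\Phi_t(Y')$. In particular $\psi_t=e^{i\eta_t\cdot y}f(y-y_t)$, with $f$ in a bounded subset of the Schwartz space.

Put $D_t=(\mathsf V^\sharp(\sqrt hy)-E_0)/h-Q_t$, and define
$$\mathcal G(t;Y,Y')=(2\pi)^{-n}\langle\psi_t,g_Y\rangle,\qquad\mathcal E(t;Y,Y')=(2\pi)^{-n}\langle D_t\psi_t,g_Y\rangle.$$
Duhamel's formula reads
$$\mathcal U(t)=\mathcal G(t)-i\int_0^t\mathcal U(t-\tau)\mathcal E(\tau)\,d\tau.\tag{3.7}$$

Let $\ell_j=\max(2^{1-j}\sqrt h,h^\delta)$ for $j\ge1$. Write $W_{(h^\delta)}=W_{(\sqrt h)}+\sum_j(W_{(\ell_{j+1})}-W_{(\ell_j)})$, and correspondingly $D_t=D^{(0)}+\sum_{j\ge1}D^{(j)}$. Only terms with $2^j\lesssim h^{1/2-\delta}$ occur.

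Let $\nu_0=\min(\frac12,\frac r2-1)>0$. By (3.2), the $2$-jet of $D^{(0)}$ at $y_t$ is $O(h^{\nu_0})$, and its derivatives of order $\ge3$ are $O(h^{\nu_0})$ everywhere. For $j\ge1$,
$$|\partial^\beta D^{(j)}|\lesssim h^{r/2-1}2^{j(|\beta|-r)}.$$
Put $Z=(Z_y,Z_\eta)=Y-\Phi_tY'$. Integration by parts gives, for every $N$,
$$|\mathcal E(t;Y,Y')|\le C_Nh^{\nu_0}\langle Z\rangle^{-N}+C_N\sum_jh^{r/2-1}2^{-jr}\langle Z_y\rangle^{-N}\langle2^{-j}Z_\eta\rangle^{-N}.$$
Let $e_h$ be the infimum of the right side over $N\in\mathbb N$. Since $2^j\lesssim h^{-1/2}$,
$$\int\langle Z\rangle^{2s}e_h\lesssim h^{\nu_0}+\sum_jh^{r/2-1}2^{j(n+2s-r)}\lesssim h^{\nu_0}+|\log h|\big(h^{r/2-1}+h^{r-1-s-n/2}\big).$$
By (3.1), this is $O(h^\nu)$ for some $\nu>0$. The second part of (3.5) holds because $2^j\sqrt h\lesssim h^{1-\delta}$.

Schur's test gives $\mathcal G=O(1)$ and $\mathcal E=O(h^\nu)$ on $L^2$. Iterating (3.7) gives (3.4), with remainder $O(h^{k\nu})$ after $k$ terms. All terms have range in $\operatorname{Ran}\mathcal T$, where point evaluations are bounded. So the series, applied to an $L^2$ function, also converges pointwise.

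Finally, truncating each kernel to $|Z|\le c'/\sqrt h$ changes it by an operator of norm $O(h^\infty)$. The flow is uniformly Lipschitz. Hence, for $c'$ small depending on $k$, the first $k$ truncated terms vanish on $X_1\times X_2$. Since $k$ is arbitrary, (3.6) follows. ∎

## 4. Propagation away from the fixed point

Choose $R$ so large that $V^\sharp=V$ is analytic for $|x|>R/2$. Put
$$A=h^{-1}(P_\theta+V^\sharp-V-E_0),\qquad z=E_0+h\sigma.$$
If $u$ and $Au$ are tempered, then $u$ is tempered in $H^2$.

A tempered family $u$ is *bounded at $\rho$* if $\|u\|_\Omega=O(1)$ for some neighbourhood $\Omega$ of $\rho$. Equivalently, $\|\operatorname{Op}_h(\chi)u\|=O(1)$ for some $\chi\in C_c^\infty$ with $\chi(\rho)\ne0$; see [Zw, Ch. 13]. The family is *negligible at $\rho$* if $h^{-N}u$ is bounded at $\rho$ for all $N$.

**Lemma 4.1.** *Suppose that $z\to E\in I$, that $\operatorname{Im}\sigma$ is bounded, and that $u$ and $f=(A-\sigma)u$ are tempered.*

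*(a) If $\rho\notin\Lambda_+$ and $f$ is bounded at every point of the past of $\rho$, then $u$ is bounded at $\rho$.*

*(b) If $\|f\|=O(1)$ and $u$ is bounded at $0$, then $\|u\|=O(1)$.*

*If $V$ is smooth, the same holds with $V^\sharp$ replaced by $V$.*

Applying the lemma to $h^{-N}u$ gives the corresponding statements for negligible families.

*Proof.* We use three local facts.

*Ellipticity.* After the substitution $x=h^\delta x'$, the operator $hA$ is a semiclassical differential operator with parameter $h^{1-\delta}$ and symbol in $S(\langle\xi\rangle^2)$. The usual calculus [Zw, Ch. 4] therefore applies. It shows that $A$ preserves negligibility at a point. It also shows that $u$ is bounded at each point where $f$ is bounded and $p_\theta\ne E$. By (D), if $\|f\|=O(1)$, then $\|u\|_{\Omega^c}=O(1)$ for a large compact set $\Omega$.

*Propagation in $|x|<R$.* Consider a compact segment of a trajectory in $\{|x|<R\}$. Take $\chi\in C_c^\infty(\{|x|<R\})$ equal to $1$ near its projection. With $U$ associated to $\mathsf V=V$,
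$$\chi u=e^{it\sigma}U(t)\chi u+i\int_0^te^{i\tau\sigma}U(\tau)\big(\chi f+[A,\chi]u\big)\,d\tau.$$
By (3.6), if $f$ is bounded along the segment and $u$ is bounded at its initial point, then $u$ is bounded at its end point.

*Propagation in $|x|>R/2$.* Here the coefficients are smooth, and we use the standard propagation estimate [DZ, Theorem E.47]. It gives the same implication for a segment of a trajectory of $H_{\operatorname{Re}p_\theta}$, provided $\operatorname{Im}p_\theta\le0$ near the segment.

It remains to consider $\rho$ with $p_\theta(\rho)=E$. Follow $H_{\operatorname{Re}p_\theta}$ backwards from $\rho$. This field equals $H_p$ on $\{|x|\le R\}$. If the trajectory leaves that set, we stop just after its first exit, at an elliptic point, and propagate from there to $\rho$ using (D). Otherwise the past is bounded. Then $\rho\in\Lambda_+$ by Lemma 2.1, and its past enters every neighbourhood of $0$. This proves (a). It also shows that, in case (b), $u$ is bounded at every point, and (b) follows by compactness. ∎

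## 5. An anisotropic norm

In §§5–6, $U$, $\mathcal U$, $\mathcal G$, $\mathcal E$ and $\Phi$ refer to $\mathsf V=V^{\rm loc}$. For $Y=(a,b)$, put
$$m(Y)=\frac{\big(1+(|b|-|a|)_+\big)^{2s}}{(1+|Y|)^s}.$$
Then
$$(1+|Y|)^{-s}\le m(Y)\le(1+|b|)^s,\qquad m(Y+Z)\le C\langle Z\rangle^{2s}m(Y).\tag{5.1}$$
For the last inequality, note that the denominators are comparable if $|Y|\ge2|Z|$. If $|Y|\le2|Z|$, use the first two inequalities.

For a Borel function $F$ on $\mathbb R^{2n}$, define
$$\|F\|_{\mathcal B}=\sup_\Theta\int_{\mathbb R^n}(m|F|)(\Theta(b),b)\,db,$$
where $\Theta$ runs over the $1$-Lipschitz maps $\mathbb R^n\to\mathbb R^n$. Constant maps $\Theta$ show that this norm controls the $L^1$ norm on compact sets.

**Lemma 5.1.** *One can choose $T$ with $e^{\lambda_1T}\ge12$, then $\ell_0$, then $R_1$, so that the following holds for small $h$ and all $F\in L^2$. For $0\le t\le2T$,*
$$\|\mathcal U(t)F\|_{\mathcal B}\le C\|F\|_{\mathcal B},\qquad\|(\mathcal U(t)-\mathcal G(t))F\|_{\mathcal B}\le Ch^\nu\|F\|_{\mathcal B}.\tag{5.2}$$
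*Moreover,*
$$\|\mathcal U(T)F\|_{\mathcal B}\le\tfrac12e^{-\gamma T}\|F\|_{\mathcal B}+C\sup_{|Y|\le R_1}|F(Y)|.\tag{5.3}$$

*Proof.* For fixed $T$, we have $d\Phi_t\to J_t$ as $\ell_0\to0$, uniformly in $Y$, $h$ and $|t|\le2T$. Also $\Phi_t(0)=0$.

*Transport of graphs.* Let $0\le t\le2T$. By (2.1), $\Phi_{-t}$ maps the graph of a $1$-Lipschitz map $\Theta$ to a set on which $|a-a'|\le|b-b'|$. By Kirszbraun's theorem, this set lies in another such graph. The map $b\mapsto\pi_b\Phi_{-t}(\Theta(b),b)$ is injective and Lipschitz. Its differential is close to $e^{t\lambda}$, so its Jacobian is at least $\frac12e^{2St}$ for small $\ell_0$.

Suppose that an operator $K$ has kernel bounded by $k(Y-\Phi_tY')$. Since $\Phi_t$ preserves volume,
$$|KF(Y)|\le\int k(Z)\,|F(\Phi_{-t}(Y-Z))|\,dZ.$$
The family of graphs is translation invariant. Changing variables on each graph, we obtain
$$\|KF\|_{\mathcal B}\le2e^{-2St}\|F\|_{\mathcal B}\int k(Z)\sup_{F(Y')\ne0}\frac{m(\Phi_tY'+Z)}{m(Y')}\,dZ.\tag{5.4}$$

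By (2.1), the numerator of $m$ is nonincreasing along the flow. With (5.1), this shows that the ratio in (5.4) is at most $C_T\langle Z\rangle^{2s}$. Hence $\mathcal G(t)=O(1)$ and $\mathcal E(t)=O(h^\nu)$ for the norm $\mathcal B$. Now (3.4) gives (5.2).

*Gain from the weight.* Take $\ell_0$ so small that $\|d\Phi_T-J_T\|\le\frac12e^{-\lambda_1T}$. We claim that
$$m(\Phi_TY'+Z)\le C_0e^{-s\lambda_1T}m(Y')\qquad\text{if }|Y'|\ge2e^{\lambda_1T}\langle Z\rangle,\tag{5.5}$$
where $C_0$ depends only on $s$. Write $Y'=(a',b')$ and $Y=\Phi_TY'+Z=(a,b)$. Then $|Y-J_TY'|\le e^{-\lambda_1T}|Y'|$, so
$$|b|\le2e^{-\lambda_1T}|Y'|,\qquad|a|\ge e^{\lambda_1T}|a'|-|Y'|.$$

* If $|b'|\ge2|a'|$, then $m(Y')\ge c|Y'|^s$, while $m(Y)\le(3e^{-\lambda_1T}|Y'|)^s$.
* Otherwise $|a'|\ge|Y'|/3$, so $|a|\ge\frac14e^{\lambda_1T}|Y'|\ge|b|$. Then $m(Y)=(1+|Y|)^{-s}\le8^se^{-s\lambda_1T}m(Y')$.

This proves (5.5).

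*Conclusion.* Choose $T$ so large that $2^{n+3}C_0e^{-(S+s\lambda_1)T}\le\frac14e^{-\gamma T}$. This is possible by (3.1). Let $k=\sup_{h,Y'}G_{d\Phi_T(Y')}$. This function has Gaussian decay. By (3.3) and dominated convergence, $\int k\le2^{n+1}e^{ST}$ for small $\ell_0$.

By (5.4), (5.5) and dominated convergence in $Z$, for large $R_1$,
$$\|\mathcal G(T)1_{|Y|>R_1}F\|_{\mathcal B}\le2e^{-2ST}\cdot2^{n+1}e^{ST}\cdot2C_0e^{-s\lambda_1T}\|F\|_{\mathcal B}\le\tfrac14e^{-\gamma T}\|F\|_{\mathcal B}.$$
Together with (5.2), this gives (5.3). ∎

Fix a small $\varepsilon_1>0$, to be specified in §6. Put
$$B_h=\{|Y|<\varepsilon_1/\sqrt h\},\qquad u^\flat=1_{B_h}\mathcal Tu,\qquad|u|_*=\|u^\flat\|_{\mathcal B}.$$
Let $U_0(t)$ be the propagator for the potential $V_q$. In the rescaled variable, it does not depend on $h$.

**Lemma 5.2.** *For $u\in L^2$,*
$$|u|_*\le C\omega\|u\|,\qquad\|\mathcal Tu\|_{L^2(\frac12B_h)}\le C\omega|u|_*+O(h^\infty)\|u\|.\tag{5.6}$$
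*If $u$ is tempered and $|u|_*=O(1)$, then the rescaled functions $u$ are bounded in $\mathscr S'$. Along any subsequence on which $u\to v$ in $\mathscr S'$:*

* *$\mathcal Tu\to\mathcal Tv$ locally uniformly, and $\|\mathcal Tv\|_{\mathcal B}\le\liminf|u|_*$;*
* *$\mathcal U(t)u^\flat\to\mathcal TU_0(t)v$ in $L^1_{\rm loc}$, for each $t\in[0,2T]$.*

*Proof.* Let $G(Z)=(2\pi)^{-n}e^{-|Z|^2/4}$. The identity $\mathcal Tu=\mathcal T\mathcal T^*\mathcal Tu$ gives $|\mathcal Tu|\le G*|\mathcal Tu|$, hence $|\mathcal Tu|^2\le CG*|\mathcal Tu|^2$. So $\int|\mathcal Tu(\Theta(b),b)|^2db\le C\|u\|^2$ on every graph. Since $m\lesssim h^{-s/2}$ on $B_h$, the Cauchy–Schwarz inequality gives the first part of (5.6).

Using constant graphs in $|\mathcal Tu|\le G*|\mathcal Tu|$, we get
$$|\mathcal Tu(Y)|\le C\langle Y\rangle^s|u|_*+O(h^\infty)\|u\|,\qquad Y\in\tfrac12B_h.$$
Constant graphs also give $\int_{B_h}|\mathcal Tu|\le Ch^{-(s+n)/2}|u|_*$. Multiplying these $L^\infty$ and $L^1$ bounds gives the second part of (5.6).

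Now let $u$ be tempered with $|u|_*=O(1)$. Outside $\frac12B_h$ we have $|\mathcal Tu|\lesssim h^{-N}\lesssim|Y|^{2N}$. So $|\mathcal Tu|$ is bounded everywhere by a fixed polynomial, and $u$ is bounded in $\mathscr S'$. Convergence in $\mathscr S'$ implies locally uniform convergence of $\mathcal Tu$, and Fatou's lemma bounds $\|\mathcal Tv\|_{\mathcal B}$.

Finally, $\mathsf V_h\to V_q-E_0$ in $C^2_{\rm loc}$. Hence the kernel of $\mathcal G(t)$ converges pointwise to that of $\mathcal TU_0(t)\mathcal T^*$. It is bounded by $Ce^{-c|Y-\Phi_tY'|^2}$, and $|\Phi_tY'|\ge c|Y'|$. Dominated convergence and (5.2) give the last assertion. ∎

We describe the limits $v$ in the metaplectic representation in which $a$ is the position variable. In that representation,
$$g_0=\pi^{-n/4}e^{-|a|^2/2},\qquad U_0(t)v(a)=e^{-St}v(e^{-t\lambda}a).$$
In particular, $U_0(t)a^\alpha=e^{-t\mu_\alpha}a^\alpha$.

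**Lemma 5.3.** *If $v\in\mathscr S'$ and $\|\mathcal Tv\|_{\mathcal B}<\infty$, then $\|g_0v\|_{C^s}\le C\|\mathcal Tv\|_{\mathcal B}$. If moreover $(U_0(T)-\zeta)^kv=0$ for some $k$ and some $|\zeta|\ge e^{-\gamma T}$, then $v$ is a linear combination of the monomials $a^\alpha$ with $e^{-T\mu_\alpha}=\zeta$.*

*Proof.* Up to a phase, $\mathcal Tv(0,b)$ is the Fourier transform of $g_0v$, and $m(0,b)=(1+|b|)^s$. This proves the first assertion.

Taking the Taylor polynomial of degree $\lfloor s\rfloor$ at $0$ commutes with $U_0(T)$. So the Taylor remainder $v'=O(|a|^s)$ also satisfies $(U_0(T)-\zeta)^kv'=0$. If $v'\ne0$, some $(U_0(T)-\zeta)^jv'$ is a nonzero eigenfunction $v''=O(|a|^s)$. But then, locally uniformly,
$$\zeta^lv''=U_0(lT)v''=O(e^{-lT(S+s\lambda_1)})\qquad\text{as }l\to\infty,$$
which contradicts (3.1). Hence $v$ is a polynomial, and $U_0(T)$ is diagonal on monomials. ∎

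## 6. Proof of Theorem 1

### Step 1. Localization

Take $\chi_1\in C_c^\infty$ equal to $1$ near $0$, supported where $V=V^{\rm loc}$ and $V^\sharp=(V^{\rm loc})^\sharp$. Let $B=\{|\rho|<\varepsilon_1\}$. Choose $\varepsilon_1$ so small that (2.2) holds on $\overline B\cap\Lambda_+$, and that $\exp(-tH_p)\overline B$ lies over the interior of $\{\chi_1=1\}$ for $0\le t\le2T$.

By (2.2), the compact set $K=\bigcup_{T\le t\le2T}\exp(-tH_p)\overline B$ meets $\Lambda_+$ only inside $B$. So there is a compact set $\Omega$, disjoint from $\Lambda_+$, such that $B\cup\Omega$ is a neighbourhood of $K$.

Suppose that $i\partial_tu(t)=Au(t)-f(t)$ on $[0,2T]$, with $u(t)$ uniformly tempered in $H^2$. We claim that, for $T\le t\le2T$,
$$u(t)^\flat=1_{B_h}\mathcal U(t)u(0)^\flat+i\int_0^t\big(U(t-\tau)\chi_1f(\tau)\big)^\flat d\tau+O_{\mathcal B}\big(\omega\|u(0)\|_\Omega+h^\infty\big).\tag{6.1}$$
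To see this, apply Duhamel's formula to $\chi_1u(t)$. By (3.6), the commutator term and $(1-\chi_1)u(0)$ contribute $O(h^\infty)$ on a slightly larger ball than $B_h$. So does the part of $\mathcal Tu(0)$ outside $(B\cup\Omega)/\sqrt h$. The inequality $|\mathcal Tu|\le G*|\mathcal Tu|$ turns these $L^2$ bounds into $\mathcal B$ bounds on $B_h$. The part of $\mathcal Tu(0)$ in $(\Omega\setminus B)/\sqrt h$ is estimated by unitarity and (5.6).

If $(A-\sigma)u=f$, with $u,f$ tempered and $\operatorname{Im}\sigma$ bounded, we may take $u(t)=e^{-it\sigma}u$. This gives
$$u^\flat=e^{it\sigma}1_{B_h}\mathcal U(t)u^\flat+i\int_0^te^{i\tau\sigma}\big(U(\tau)\chi_1f\big)^\flat d\tau+O_{\mathcal B}\big(\omega\|u\|_\Omega+h^\infty\big).\tag{6.2}$$

### Step 2. A local estimate

Let
$$\Sigma_\varepsilon=\{\sigma:\ E_0+h\operatorname{Re}\sigma\in I,\ -\gamma\le\operatorname{Im}\sigma\le0,\ |\sigma+i\mu_\alpha|\ge\varepsilon\text{ for all }\alpha\}.$$

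**Lemma 6.1.** *Let $u$ be tempered and $\sigma=\sigma(h)\in\Sigma_\varepsilon$. If*
$$\sup_{T\le t\le2T}\|u^\flat-e^{it\sigma}1_{B_h}\mathcal U(t)u^\flat\|_{\mathcal B}=O(1),$$
*then $|u|_*=O(1)$.*

*Proof.* Suppose not. Passing to a subsequence and dividing by $|u|_*$, we may assume that $|u|_*=1$ and that the supremum tends to $0$. By Lemma 5.2 we may also assume that $u\to v$ in $\mathscr S'$, and that $e^{-iT\sigma}\to\zeta$ with $|\zeta|\ge e^{-\gamma T}$.

By (5.3),
$$1\le\tfrac12+C\sup_{|Y|\le R_1}|\mathcal Tu|+o(1).$$
So $v\ne0$. Lemma 5.2 gives $U_0(T)v=\zeta v$. By Lemma 5.3, there is $\mu\in\{\mu_\alpha\}$ with $U_0(t)v=e^{-\mu t}v$ for all $t$.

Now apply Lemma 5.2 for each $t\in[T,2T]$. It gives $e^{t(i\sigma-\mu)}\to1$. By dominated convergence, $\int_T^{2T}e^{t(i\sigma-\mu)}dt\to T$, so $\sigma$ is bounded. Every limit point $\sigma_\infty$ satisfies $e^{t(i\sigma_\infty-\mu)}=1$ on $[T,2T]$. Hence $\sigma\to-i\mu$, contrary to $\sigma\in\Sigma_\varepsilon$. ∎

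### Step 3. The resolvent bound

We show that, for small $h$,
$$\|(A-\sigma)^{-1}\|\le C_\varepsilon\omega^2,\qquad\sigma\in\Sigma_\varepsilon.\tag{6.3}$$
Suppose not. Since the index is $0$, there is a sequence with $\|u\|=1$, $f=(A-\sigma)u$, $\omega^2\|f\|\to0$ and $z$ convergent. Put $c_h=\|f\|+h\omega^{-2}$.

Lemma 4.1(a), applied to $u/c_h$, gives $\|u\|_\Omega=O(c_h)$. By (5.6), the last two terms of (6.2) are $O_{\mathcal B}(\omega c_h)$. Lemma 6.1 then gives $|u|_*=O(\omega c_h)$. By (5.6) again, $u/(\omega^2c_h)$ is bounded at $0$. Lemma 4.1(b) gives $\|u\|=O(\omega^2c_h)=o(1)$, a contradiction.

We now remove the smoothing. By (3.1) and (3.2),
$$h^{-1}\omega^2\|V-V^\sharp\|_\infty=O(h^{\delta r-1-s-n/2})=o(1).$$
By a Neumann series, (6.3) holds uniformly for the operators $A+\tau(V-V^\sharp)/h$, $0\le\tau\le1$. At $\tau=1$ we get $\|(P_\theta-z)^{-1}\|\le Ch^{-1-s-n/2}$. This proves (1.1), and shows that every resonance in the strip is within $o(h)$ of some $E_0-ih\mu_\alpha$.

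The ranks of the Riesz projectors are constant along this homotopy. Fix a value $\mu<\gamma$ of the $\mu_\alpha$, and let $d=\#\{\alpha:\mu_\alpha=\mu\}$. It remains to show that, for one small $\varepsilon$ and all small $h$,
$$\Pi=-\frac1{2\pi i}\oint_{|\sigma+i\mu|=\varepsilon}(A-\sigma)^{-1}d\sigma$$
has rank $d$. We take $\varepsilon$ so small that the circle lies in $\Sigma_\varepsilon$, encloses no other point $-i\mu_\alpha$, and satisfies $e^{-iT\sigma}\notin\{e^{-T\mu_\alpha}\}$ at each of its points.

### Step 4. The rank is at least $d$

Let $g$ be a fixed Schwartz function of the rescaled variable, and put $u(\sigma)=(A-\sigma)^{-1}g$ for $\sigma$ on the circle. The family $g$ is negligible at every $\rho\ne0$. So $\|u(\sigma)\|_\Omega=O(h^\infty)$ by Lemma 4.1(a). Also
$$(U(\tau)\chi_1g)^\flat=1_{B_h}\mathcal U(\tau)g^\flat+O_{\mathcal B}(h^\infty)=O_{\mathcal B}(1).$$
By (6.2) and Lemma 6.1, $|u(\sigma)|_*=O(1)$ uniformly on the circle.

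By Lemma 5.2, every limit $v$ of $u(\sigma)$ satisfies $\|\mathcal Tv\|_{\mathcal B}\le C$ and
$$v=e^{iT\sigma}U_0(T)v+i\int_0^Te^{i\tau\sigma}U_0(\tau)g\,d\tau.\tag{6.4}$$
By Lemma 5.3 there is at most one such solution; call it $v(\sigma)$. Thus $u(\sigma)\to v(\sigma)$ boundedly in $\mathscr S'$, and
$$\Pi g\longrightarrow v_g:=-\frac1{2\pi i}\oint v(\sigma)\,d\sigma\qquad\text{in }\mathscr S'.$$

If $\mu_\alpha=\mu$, then $|\alpha|<s$ by (3.1). Differentiating (6.4) at $a=0$ gives
$$\partial^\alpha v(\sigma)(0)=\frac{\partial^\alpha g(0)}{-i\mu-\sigma}.$$
The functions $v(\sigma)$ are bounded in $C^s$ near $0$, so we may integrate this identity. We obtain $\partial^\alpha v_g(0)=\partial^\alpha g(0)$.

Choose $d$ functions $g$ dual to these $d$ functionals. The limits $v_g$ are linearly independent. Hence so are the $\Pi g$, for small $h$.

### Step 5. The rank is at most $d$

Suppose that the rank exceeds $d$ along a sequence. Then $\operatorname{Ran}\Pi$ contains an $A$-invariant subspace $X_h$ of dimension $d+1$. The eigenvalues $\sigma_1,\dots,\sigma_{d+1}$ of $A|_{X_h}$ tend to $-i\mu$, by Step 3. By (6.3) and the contour formula, $A$ and $e^{-itA}$ have polynomially bounded norms on $X_h$, for $0\le t\le2T$.

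Let $u\in X_h$ be normalized in $L^2$. Put $u_0=u$ and $u_j=(A-\sigma_j)u_{j-1}$, so that $u_{d+1}=0$. Descending induction with Lemma 4.1(a) shows that each $u_j$ is negligible outside $\Lambda_+$. In particular $\|u\|_\Omega=O(h^\infty)$.

There is also an $N$ such that, for small $h$,
$$\|u\|\le h^{-N}|u|_*\qquad\text{for all }u\in X_h.\tag{6.5}$$
Otherwise, along a subsequence, some normalized $u$ has $|u|_*=O(h^\infty)$. By (5.6), $u$ is then negligible at $0$, and so are all the $u_j$. Descending induction with Lemma 4.1(b) gives $\|u\|=O(h^\infty)$, which is absurd.

Thus $|\cdot|_*$ is a norm on $X_h$. Let $F_h=e^{-iTA}|_{X_h}$. By (6.1) and (6.5),
$$(F_hu)^\flat=1_{B_h}\mathcal U(T)u^\flat+O_{\mathcal B}(h^\infty)|u|_*.\tag{6.6}$$
In particular, $F_h$ is uniformly bounded for this norm.

Using an Auerbach basis, choose isomorphisms $\iota_h:\mathbb C^{d+1}\to X_h$ with $|c|\le|\iota_hc|_*\le C_d|c|$. After extraction, we may assume that:

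* $\iota_h^{-1}F_h\iota_h$ converges to a matrix $F$;
* $|\iota_hc|_*$ converges to a norm $|c|_\infty$;
* $\iota_hc$ converges in $\mathscr S'$ to a limit $\iota c$ (by (6.5) and Lemma 5.2).

The only eigenvalue of $F$ is $e^{-\mu T}$. By (6.6) and Lemma 5.2, $\iota F=U_0(T)\iota$. So $\ker\iota$ is $F$-invariant. On $\ker\iota$, (6.6) and (5.3) give
$$|Fc|_\infty\le\tfrac12e^{-\gamma T}|c|_\infty.$$
Since $\mu<\gamma$, this forces $\ker\iota=0$.

The range of $\iota$ thus has dimension $d+1$, and it is annihilated by $(U_0(T)-e^{-\mu T})^{d+1}$. By Lemma 5.3, its dimension is at most $d$. This contradiction completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Now $V$ is smooth. Write $\mathcal R(z)=(P_\theta-z)^{-1}$ and $\varphi_0=\frac14\sum\lambda_jx_j^2$. By the unstable manifold theorem, near $0$ the set $\Lambda_+$ is the graph of $\nabla\varphi$, where $\varphi=\varphi_0+O(|x|^3)$ is smooth and $|\nabla\varphi|^2+V=E_0$. Thus
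$$e^{-i\varphi/h}(P-E_0)e^{i\varphi/h}=-ih(L-ih\Delta),\qquad L=2\nabla\varphi\cdot\nabla+\Delta\varphi.$$

**The transport operator.** Let $O$ be a small ball centred at $0$, and let $\mathfrak m^N\subset C^\infty(O)$ be the space of functions that are $O(|x|^N)$ at $0$. The backward flow $x(-t)$ of $2\nabla\varphi$ preserves $O$. By Grönwall's lemma and induction, it is $O(e^{-\lambda_1t/2})$, together with all its derivatives in $x$. Moreover,
$$e^{-tL}f(x)=\exp\Big(-\int_0^t\Delta\varphi(x(-\tau))\,d\tau\Big)f(x(-t)).$$
So for large $N$ and $f\in\mathfrak m^N$, all derivatives of $e^{\mu t}e^{-tL}f$ decay exponentially. Hence $L-\mu$ is bijective on $\mathfrak m^N$, with inverse $\int_0^\infty e^{\mu t}e^{-tL}dt$.

On $C^\infty(O)/\mathfrak m^N$, the operator $L$ is triangular in the monomial basis, with diagonal entries $\mu_\alpha$. Consequently
$$C^\infty(O)=\mathcal X\oplus\mathcal X',$$
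where both summands are $L$-invariant, $\dim\mathcal X=d$, and $L-\mu$ is nilpotent on $\mathcal X$ and bijective on $\mathcal X'\supset\mathfrak m^N$.

Let $c_0$ be a row vector formed by a basis of $\mathcal X$, and write $Lc_0=c_0M_0$. Since $M_0-\mu$ is nilpotent, the map $c\mapsto Lc-cM_0$ is bijective on $(\mathcal X')^d$. So the equations
$$Lc_k-c_kM_0-c_0M_k=i\Delta c_{k-1}+\sum_{0<j<k}c_jM_{k-j}\qquad(k\ge1)$$
successively determine $c_k\in(\mathcal X')^d$ and matrices $M_k$. The same recursion holds for Taylor series at $0$. Hence the $M_k$ depend only on the Taylor series of $V$, up to the choice of basis.

Take Borel sums $c(x,h)\sim\sum c_kh^k$ and $M(h)\sim\sum M_kh^k$. Take $\chi\in C_c^\infty(O)$ equal to $1$ near $0$. The row vector $u=\chi e^{i\varphi/h}c$ satisfies
$$P_\theta u=u\Xi+f,\qquad\Xi=E_0-ihM(h),\qquad f=[P,\chi]e^{i\varphi/h}c+O(h^\infty).$$
Here $f$ is microlocalized on a compact set $K\subset\Lambda_+\setminus\{0\}$.

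**The error does not return to the barrier top.** Let $\mathcal C$ be a circle $|z-E_0+ih\mu|=\varepsilon h$, with $\varepsilon$ small. We claim that, for a small ball $O'$ centred at $0$,
$$\|\mathcal R(z)f\|_{L^2(O')}=O(h^\infty),\qquad z\in\mathcal C.\tag{7.1}$$
The set $K'=\{(x,-\xi):(x,\xi)\in K\}$ is a compact subset of $\Lambda_-\setminus\{0\}$, so it is disjoint from $\Lambda_+$. The pasts of its points escape uniformly, by Lemma 2.1. They never meet $\{x=0\}$, since on $p^{-1}(E_0)$ this set is just the fixed point. Hence they avoid $\{x\in\overline{O'}\}$ for small $O'$.

Let $g$ be supported in $O'$, with $\|g\|\le1$. By Theorem 1, $\mathcal R(z)g$ is tempered. By Lemma 4.1(a), it is negligible on $K'$. Therefore
$$\int g\,\mathcal R(z)f=\int f\,\mathcal R(z)g=O(h^\infty),$$
which proves (7.1).

**Conclusion.** Let $\Pi$ now be the Riesz projector of $P_\theta$ for $\mathcal C$. The eigenvalues of $\Xi$ are $E_0-ih\mu+o(h)$, and on $\mathcal C$,
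$$\mathcal R(z)u=\big(u-\mathcal R(z)f\big)(\Xi-z)^{-1}.$$
By (7.1), $\Pi u=u+O(h^\infty)$ and $\Pi f=O(h^\infty)$ in $L^2(O')$.

The entries of $c_0$ have independent jets at $0$. So the Gram matrix of the entries of $\Pi u$ in $L^2(O')$ is uniformly positive definite. By Theorem 1, $\Pi$ has rank $d$, so these entries form a basis of $\operatorname{Ran}\Pi$. The coordinates of $\Pi f$ in this basis are $O(h^\infty)$. Hence
$$P_\theta\Pi u=(\Pi u)\Xi+\Pi f=(\Pi u)\big(\Xi+O(h^\infty)\big).$$
The eigenvalues of bounded $d\times d$ matrices, counted with multiplicity, are Hölder continuous of exponent $1/d$. This proves the first assertion.

For the second, factor the formal series $\det(w-M(h))$ over $\mathbb C[[h^{1/d!}]]$ by the Newton–Puiseux theorem. Take Borel sums of the roots, and use the Hölder continuity of roots again. ∎

## 8. Proof of Theorem 3

Let $\mathcal V$ be the set of real $V\in C_c^\infty(\mathbb R^n)$ that equal $V_q$ near $0$ and satisfy
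$$V(x)<E_0\ \text{ for }x\ne0,\qquad x\cdot\nabla V\le0.\tag{8.1}$$
This set is nonempty: take a suitable nonincreasing function of $\sum\lambda_j^2x_j^2$.

Under (8.1), on $p^{-1}(E_0)$ we have $H_p(x\cdot\xi)\ge2(E_0-V)$, which is positive except at the origin. A bounded trajectory therefore tends to $0$ in both time directions. So $x\cdot\xi$ vanishes along it, and it is the origin. Thus (8.1) implies (H3), also for potentials of class $C^r$.

### The exact size of the resolvent

Put $\langle x,x'\rangle_1=\sum_{\lambda_j=\lambda_1}x_jx_j'$. We parametrize the spectral variable by
$$\sigma=-i(S+\lambda_1w),\qquad z=E_0+h\sigma.$$

**Proposition 8.1.** *Let $V\in\mathcal V$ equal $V_q$ on $\{|x|\le3\ell\}$. Let $\chi\in C_c^\infty(\{|x|<\ell\})$ be real, with $\langle x,x'\rangle_1>0$ for all $x,x'\in\operatorname{supp}\chi$. Suppose that $w=w(h)\to w_0$, where $\operatorname{Re}w_0>0$ and $\operatorname{Im}w_0\ne0$. Then*
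$$h^{1+n/2+w}\,e^{-i\varphi_0/h}\chi\mathcal R(z)\chi e^{-i\varphi_0/h}\longrightarrow K$$
*in operator norm, where $K$ has the kernel*
$$c\,\Gamma(-w_0)\,\chi(x)\chi(x')\big(i\lambda_1\langle x,x'\rangle_1\big)^{w_0},\qquad c\ne0.$$

*Proof.* We first prove the statement for $P_q=-h^2\Delta+V_q$. For $\operatorname{Im}\sigma>0$,
$$(P_q-z)^{-1}=\frac ih\int_0^\infty e^{it\sigma}U_0(t)\,dt.\tag{8.2}$$
Put $q_j=e^{-\lambda_jt}$. By Mehler's formula, the kernel of $U_0(t)$ in the variable $x$ is
$$c'h^{-n/2}e^{-St}e^{i(\varphi_0(x)+\varphi_0(x'))/h}\mathcal M,$$
where $c'=\prod_j(\lambda_j/2\pi i)^{1/2}$ and
$$\mathcal M=\prod_j(1-q_j^2)^{-1/2}\exp\Big(\frac{i\lambda_j}{2h}\,\frac{q_j^2(x_j^2+x_j'^2)-2q_jx_jx_j'}{1-q_j^2}\Big).$$
Note that $e^{it\sigma}e^{-St}=e^{\lambda_1wt}$. We split the integral (8.2) at $t=1$ and at $t_h=\lambda_1^{-1}\log(1/h)$.

For bounded $x,x'$, the function $\mathcal M$ is holomorphic in the polydisc $|q_j|\le2h$. It is bounded there, with all its derivatives in $x,x'$. So
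$$\mathcal M=\sum_\alpha\mathcal M_\alpha(x,x';h)(q/h)^\alpha,\qquad\mathcal M_\alpha=O(2^{-|\alpha|})\ \text{in }C^\infty,$$
and $\mathcal M_\alpha\to\prod_j(-i\lambda_jx_jx_j')^{\alpha_j}/\alpha!$ as $h\to0$. Termwise integration gives
$$h^w\int_{t_h}^\infty e^{\lambda_1wt}\mathcal M\,dt=\sum_\alpha\frac{h^{\alpha\cdot\lambda/\lambda_1-|\alpha|}\mathcal M_\alpha}{\alpha\cdot\lambda-\lambda_1w}.\tag{8.3}$$
This continues (8.2) meromorphically to an operator $\mathcal R_q(z):L^2_{\rm comp}\to L^2_{\rm loc}$. It satisfies $(P_q-z)\mathcal R_q(z)=1$, and it is polynomially bounded for $w$ near $w_0$.

Put $X=\lambda_1\langle x,x'\rangle_1$. As $h\to0$, the right side of (8.3) tends to
$$\frac1{\lambda_1}\sum_{k\ge0}\frac{(-iX)^k}{k!\,(k-w_0)}.$$
On $[1,t_h]$, substitute $\tau=e^{-\lambda_1t}/h$. Since $|\mathcal M|\le C$ there and $\operatorname{Re}w_0>0$, dominated convergence gives
$$h^w\int_1^{t_h}e^{\lambda_1wt}\mathcal M\,dt\longrightarrow\frac1{\lambda_1}\int_1^\infty\tau^{-w_0-1}e^{-iX\tau}d\tau.$$
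The two limits add up to $\lambda_1^{-1}\Gamma(-w_0)(iX)^{w_0}$. Indeed, this is Euler's integral for $-1<\operatorname{Re}w_0<0$, and both sides continue analytically. The convergence is pointwise and bounded, so the cut-off kernels converge in Hilbert–Schmidt norm. By unitarity, the interval $[0,1]$ contributes $O(h^{n/2+\operatorname{Re}w})=o(1)$. This proves the proposition with $\mathcal R_q$ in place of $\mathcal R$, with $c=ic'/\lambda_1$.

It remains to show that $\chi(\mathcal R-\mathcal R_q)\chi=O(h^\infty)$. Let $f,g$ be supported in $\{|x|\le\ell\}$, with norms at most $1$. Put $u_0=\mathcal R_q(z)f$ and $u_1=\mathcal R(z)g$. The latter is tempered by Theorem 1. Take $\chi_2\in C_c^\infty(\{|x|<3\ell\})$ equal to $1$ on $\{|x|\le2\ell\}$. Then $(P_\theta-z)\chi_2u_0=f+[P,\chi_2]u_0$, so
$$\int g\,(\mathcal R_q-\mathcal R)f=\int u_1\,[P,\chi_2]u_0.\tag{8.4}$$

In $\ell<|x|<3\ell$, both $u_0$ and $u_1$ solve the homogeneous equation. By ellipticity, they are microlocalized on $p^{-1}(E_0)$ there. We check that both are negligible at the points of this set with $x\cdot\xi\le0$.

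Going backwards in time from such a point, $x\cdot\xi$ stays nonpositive and $|x|$ does not decrease. This holds for both $V$ and $V_q$. So Lemma 4.1(a) applies to $u_1$, and Egorov's theorem applies to the part $0\le t\le1$ of $u_0$.

The part $1\le t\le t_h$ of $u_0$ is a polynomially bounded superposition of functions $e^{i\Psi/h}$, with $\Psi$ bounded in $C^\infty$ and
$$x\cdot\nabla_x\Psi=\sum_j\frac{\lambda_j}2\Big(x_j^2\coth\lambda_jt-\frac{x_jx_j'}{\sinh\lambda_jt}\Big)\ge\frac{\lambda_1}2|x|(|x|-\ell)>0.$$
Here we used $\lambda_j\coth\lambda_jt\ge\max(\lambda_1,1/t)\ge\lambda_j/\sinh\lambda_jt$. By (8.3), the remaining part of $u_0$ is $e^{i\varphi_0/h}$ times a polynomially bounded symbol, and $x\cdot\nabla\varphi_0>0$. Nonstationary phase applies to both parts.

Complex conjugation reverses $\xi$. So at each point of the energy surface over $\operatorname{supp}\nabla\chi_2$, either $\overline{u_1}$ or $[P,\chi_2]u_0$ is negligible. Hence (8.4) is $O(h^\infty)$. ∎

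Taking $w=w_0=(\gamma-S+i)/\lambda_1$ and $\chi\ne0$ proves Theorem 3(c).

### Creating one resonance

**Lemma 8.2.** *Let $V\in\mathcal V$, $\operatorname{Re}w_0>0$, $\operatorname{Im}w_0\ne0$ and $\varepsilon>0$. Put $r_0=1+n/2+\operatorname{Re}w_0$. For some arbitrarily small values of $h$, there is $W\in C_c^\infty(\{0<|x|<\varepsilon\})$ such that $\|W\|_{C^{r_0}}\le\varepsilon$, $V+W\in\mathcal V$, and $-h^2\Delta+V+W$ has a resonance $z$ with*
$$\big|(z-E_0)/h+i(S+\lambda_1w_0)\big|<\varepsilon.$$

*Proof.* Choose $\chi\ne0$ as in Proposition 8.1, supported close to a point $(x_1,0,\dots,0)$ with $0<x_1<\min(\varepsilon,\ell)$. If its support is small enough, then $\int\chi^2\langle x,x\rangle_1^{w_0}dx\ne0$. The operator $K$ has a smooth compactly supported kernel, so it is trace class, and $\operatorname{tr}K\ne0$. By Lidskii's theorem, it has an eigenvalue $k_0\ne0$.

Put
$$W=2\epsilon\,h^{r_0}\cos(2\varphi_0/h)\,\chi^2.$$
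For a small fixed $\epsilon>0$, we have $\|W\|_{C^{r_0}}\le\varepsilon$ for all $h\le1$. Also $W\to0$ in $C^1$, and the inequalities (8.1) are strict on $\operatorname{supp}\chi$. So $V+W\in\mathcal V$ for small $h$.

Let $h\to0$ along a sequence on which $h^{i\operatorname{Im}w_0}=1$. Put $w=w_0+\zeta/\log(1/h)$, so that $h^{r_0-1-n/2-w}=e^\zeta$. Consider the operator
$$1+2\epsilon h^{r_0}\cos(2\varphi_0/h)\,\chi\mathcal R(z)\chi.\tag{8.5}$$
It is a compact perturbation of the identity. If it is not invertible, it annihilates some $F\ne0$. Then $\mathcal R(z)\chi F$ is a nonzero eigenfunction of $P_\theta+W$, so $z$ is a resonance.

Put $K_\zeta=\epsilon e^\zeta K$ and $N_\zeta=e^{4i\varphi_0/h}K_\zeta$. By Proposition 8.1, conjugating (8.5) by $e^{i\varphi_0/h}$ gives a holomorphic family
$$D_h(\zeta)=1+K_\zeta+N_\zeta+o(1),$$
locally uniformly in $\zeta$. Multiplication by $e^{4i\varphi_0/h}$ tends weakly to $0$, and $K$ is compact. So $K_\zeta N_\zeta\to0$ and $N_\zeta^2\to0$ in norm. Therefore $1-N_\zeta$ is invertible, and
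$$D_h(\zeta)(1-N_\zeta)\longrightarrow1+K_\zeta.$$

The limit is not invertible at a point $\zeta_0$ with $\epsilon e^{\zeta_0}k_0=-1$. It is invertible on a small circle around $\zeta_0$. Suppose that $D_h$ were invertible throughout the enclosed disc for arbitrarily small $h$ in our sequence. The maximum principle would then bound the inverses of $D_h(\zeta_0)(1-N_{\zeta_0})$ uniformly, so $1+K_{\zeta_0}$ would be invertible. This is false. Hence (8.5) fails to be invertible at some bounded $\zeta$, for which $w=w_0+o(1)$. ∎

### Proof of Theorem 3(a) and (b)

For (a), choose non-real $w_j$ with $\operatorname{Re}w_j>r-1-n/2$, accumulating at every point of the half-plane $\{\operatorname{Re}w\ge r-1-n/2\}$. Put $\sigma_j=-i(S+\lambda_1w_j)$.

Start from any $V_0\in\mathcal V$. Lemma 8.2 gives inductively $V_j=V_{j-1}+W_j\in\mathcal V$ and $h_j<2^{-j}$ such that:

* $\operatorname{supp}W_j\subset\{0<|x|<2^{-j}\}$ and $\|W_j\|_{C^r}\le2^{-j}$;
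* $-h_j^2\Delta+V_j$ has a resonance in the open disc $B(E_0+h_j\sigma_j,2^{-j}h_j)$.

At fixed $h_j$, this resonance is an isolated eigenvalue of finite multiplicity of the distorted operator. So there is $\delta_j>0$ such that the disc still contains a resonance after adding any potential that is supported in the unit ball and bounded by $\delta_j$. At step $j$ we also require $\|W_j\|_\infty\le2^{-j}\min_{i<j}\delta_i$.

The series $V=V_0+\sum_jW_j$ converges in $C^r$, so $V$ has the same $2$-jet at $0$ as $V_q$. The sum is locally finite away from $0$, so (8.1) holds. Thus $V$ satisfies (H1)–(H3). For each $j$, the operator $-h_j^2\Delta+V$ has a resonance in the $j$-th disc. The $\sigma_j$ accumulate at every point of $\{\operatorname{Im}\sigma\le-\gamma_r\}$, which proves (a).

For (b), repeat the construction with $w_j=j+i/\lambda_1$, so that $\sigma_j=1-i(S+j\lambda_1)$. Require $\|W_j\|_{C^j}\le2^{-j}$, and take $h_j$ so small that $N(h_j)>|\sigma_j|+1$. Then $V\in C_c^\infty$, and the resonance in the $j$-th disc has the stated properties. ∎
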